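\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[prop]{Problem}
\newtheorem{rema}[prop]{Remark}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ra}{\rightarrow}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\oQ}{\overline{\mathbb Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\be}{{\mathbf e}}

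\title[Heegner cycles and the Franchetta property]{Heegner cycles and the Franchetta property for generalized Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $(X,h)$ be a polarized irreducible holomorphic symplectic variety and $\cM$ the connected component of the moduli stack containing it. Write $\cX\ra\cM$ for the universal family and $\cX^k$ for its $k$th fiber power. Chow groups have rational coefficients. A class in $\CH^*(X^k)$ is {\em generically defined} if it is restricted from $\cX^k$. The family $\cX^k\ra \cM$ has the {\em Franchetta property} if, for very general $X$, every homologically trivial generically defined class is zero.

O'Grady \cite{OG13} raised this question for K3 surfaces and $k=1$. The generalized Franchetta conjecture \cite{FLV,BL} predicts the property for $k=1$ in all dimensions, and Fu, Laterveer, and Vial \cite{FLV} ask for which $k$ it persists. For K3 surfaces it has been conjectured for every $k$; see \cite[Conj.~4.1]{MSY}. The results known to us are all positive:
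\begin{enumerate}
\item The property holds for K3 surfaces with Mukai models \cite{PSY}, and for small powers of K3 surfaces of small genus \cite{FLV}.
\item It holds for varieties of lines on cubic fourfolds and their squares \cite{FLV}, and for the Lehn--Lehn--Sorger--van Straten eightfolds \cite{FLV2}.
\item A cohomological version holds in small codimension \cite{BL}.
\end{enumerate}
We show that its validity for all $k$ is incompatible with the Hodge conjecture.

\begin{theo}\label{theo:main}
Let $n+1=3m^2$ with $m\ge 1$. Let $\cM$ be a component of the moduli stack of $2n$-dimensional varieties of generalized Kummer type with a polarization of square two and divisibility one. Assume the Hodge conjecture. Then $\cX^k\ra\cM$ fails the Franchetta property for every $k\ge 15$. More precisely, for very general $X$ the homologically trivial generically defined classes span an infinite-dimensional subspace of $\CH^{8n+12}(X^k)$.
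\end{theo}

The case $m=1$ concerns generalized Kummer fourfolds. The theorem falls short of an unconditional counterexample: we need one algebraic correspondence whose cohomology class we construct, but which we cannot produce directly. It says nothing about $k=1$ or about K3 surfaces. Its Hodge-theoretic content is unconditional:

\begin{theo}\label{theo:hodge}
For $\cM$ as above, there exist a connected variety $B$, \'etale over $\cM$, with family $f:\cX_B\ra B$, and a direct summand $V$ of the variation of Hodge structure $(R^3f_*\bQ(1))^{\otimes 7}$ such that
\begin{enumerate}
\item $\rH^2(B,V)\ra\rH^2(B^\circ,V)$ is bijective for every nonempty Zariski open $B^\circ\subset B$;
\item $\rH^2(B,V)$ contains a Hodge structure of rank two and type $\{(9,0),(0,9)\}$, with complex multiplication by $\bQ(\sqrt{-3})$.
\end{enumerate}
\end{theo}

The Hodge structure in (2) comes from a theta series on $\SU(2,2)$, and is also that of a modular form of weight ten. The Hodge conjecture carries Heegner cycles for this form to $\cX_B^7$, and (1) keeps their Abel--Jacobi invariants from disappearing when $B$ is shrunk. The theta series requires a level structure. We show that trivializing the translation automorphisms of $X$ essentially supplies it (Proposition~\ref{prop:level}), so the graphs of these automorphisms can be used to descend the cycles to $\cM$. Sections~\ref{sect:translations}--\ref{sect:heegner} use no conjectures.

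\section{Translations and equivariant cohomology}\label{sect:translations}

Put $N=n+1=3m^2$. Let $X$ be deformation equivalent to the generalized Kummer variety $K_n(A)\subset A^{[N]}$ of an abelian surface $A$. Its Beauville--Bogomolov lattice is
$$\Lambda=\rH^2(X,\bZ)\simeq \sU^{\oplus 3}\oplus\bZ\delta,\qquad (\delta,\delta)=-2N,$$
where $\sU$ is the hyperbolic plane. On $K_n(A)$ the first summand is $\rH^2(A,\bZ)$ and $2\delta$ is the divisor of nonreduced subschemes. The sublattice
$$\Lambda_N=N\sU^{\oplus 3}\oplus\bZ\delta=N\Lambda+2N\Lambda^\vee$$
does not depend on the splitting.

The automorphisms of $K_n(A)$ acting trivially on $\Lambda$ form the group $A[N]\rtimes\{\pm1\}$ \cite{BNWS}. By \cite[Thm.~2.1]{HT}, these groups form a local system acting on any family of deformations. Thus $X$ carries an action of a group of {\em translations} $T\simeq(\bZ/N\bZ)^4$. It is the only abelian subgroup of index two, so it is preserved by monodromy.

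\begin{lemm}\label{lemm:independent}
The graphs of the elements of $T$ have linearly independent classes in $\rH^*(X\times X,\bQ)$.
\end{lemm}
\begin{proof}
We may take $X=K_n(A)$. For $a\in A[N]$, the subschemes supported at $a$ form an $n$-dimensional subvariety. These subvarieties are disjoint and have self-intersection $(-1)^nN$ by \cite{ES} (cf.\ \cite[\S4]{HT} for $n=2$). Their classes therefore span the regular representation of $T$.
\end{proof}

\begin{prop}\label{prop:equivariant}
Let $g$ be a diffeomorphism of $X$ commuting with $T$.
\begin{enumerate}
\item We have $(g-1)\Lambda\subset\Lambda_N$.
\item If $g-1$ is nilpotent on $\Lambda/3\Lambda$, then the characteristic polynomial of $g$ on $\rH^3(X,\bQ)$ has the root $1$ modulo $3$.
\end{enumerate}
\end{prop}
\begin{proof}
Again take $X=K_n(A)$. Consider the spectral sequence
$$\rH^i(T,\rH^j(X,\bZ))\Rightarrow\rH^{i+j}_T(X,\bZ).$$
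The map $g$ acts on it, trivially on the row $j=0$; the row $j=1$ vanishes.

Let $A_0\subset A^N$ be the kernel of addition, with projections $p_i$ and the free diagonal action of $T$. Let $\Omega\subset A_0$ be the locus of distinct points, which maps equivariantly to $X$. Its complement has complex codimension two. Hence $\Omega$ and $A_0$ have the same ordinary and equivariant cohomology in degree two. Moreover $\rH^3(\Omega,\bZ)$ is torsion-free, being an extension of a subgroup of the free group $\rH^4(A_0,\Omega;\bZ)$ by $\rH^3(A_0,\bZ)$.

For (1), note that $(g-1)\Lambda$ is killed by $d_3:\Lambda\ra\rH^3(T,\bZ)$, so its elements lift to $\rH^2_T(X,\bZ)$. Let $D+a\delta$ be such an element, with $D\in\rH^2(A,\bZ)$. Its pullback $\sum p_i^*D$ descends to the torus $A_0/T$. For $x\in \rH_1(A,\bZ)$, the lattice of this torus contains
$$\tilde x=(x/N-x,\,x/N,\ldots,x/N).$$
Since $(\sum p_i^*D)(\tilde x,\tilde y)=\frac{N-1}{N}D(x,y)$ must be an integer, $N$ divides $D$.

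For (2), let $I=\rH^3(X,\bZ)^T$, with torsion subgroup $I_0$, and consider
$$d_2:I\ra\rH^2(T,\bZ)\otimes\Lambda,\qquad C=d_2(I)/d_2(I_0).$$
The finite group $C$ is a quotient of the lattice $I/I_0$, and $g$ is unipotent on its $3$-part. It remains to show that $3$ divides $|C|$.

Since $I_0$ pulls back to zero on $\Omega$, we have a homomorphism
$$C\ra\rH^2(T,\bZ)\otimes\rH^2(A_0,\bZ).$$
Choose a basis $x_1,\ldots,x_4$ of $\rH^1(A,\bZ)=\Hom(A,\bR/\bZ)$. It restricts to a $\bZ/N\bZ$-basis $\bar x_1,\ldots,\bar x_4$ of $\rH^2(T,\bZ)=\Hom(T,\bR/\bZ)$. The class $\sum p_i^*(x_1x_2x_3)$ comes from an integral class on the symmetric product of $A$, because $K(\bZ,3)$ is a topological abelian group. Translations of the symmetric product are homotopic to the identity, so we obtain an element of $I$. In the spectral sequence for $A_0$, the differential $d_2$ is a derivation sending $p_i^*x_j$ to $\pm\bar x_j$. Thus the coefficient of $\bar x_1$ in the image of our element is $\pm\sum p_i^*(x_2x_3)$. This is not divisible by $3$, as it restricts to $\pm2x_2x_3$ on $\{(a,-a,0,\ldots,0)\}$.
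\end{proof}

\begin{rema}
The map $d_3$ is the commutator pairing of the theta groups studied by O'Grady \cite{OGtheta}. Markman \cite{Mark} gives a complete description of the monodromy group in terms of spin groups; the congruences above suffice for our purposes.
\end{rema}

\section{Monodromy and the Hermitian modular group}

Let $h\in\Lambda$ have square two and divisibility one. By Eichler's criterion we may assume $h=e+e'$, where $e,e'$ is the standard basis of one copy of $\sU$. Then
$$L=h^\perp=\sU^{\oplus2}\oplus\bZ(e-e')\oplus\bZ\delta.$$
Adjoining $\delta/m$ and $\frac12(e-e'+\delta/m)$ gives an overlattice
$$L'\simeq \sU^{\oplus 2}\oplus A_2(-1).$$

Let $K=\bQ(\sqrt{-3})$, with ring of integers $\cO$. Let $\SU(2,2)$ be the special unitary group over $\bQ$ of the standard skew-Hermitian form on $K^4$. It acts on
$$\cH=\{\tau\in M_2(\bC):(\tau-\tau^*)/2i>0\}$$
by $\gamma\tau=(a\tau+b)(c\tau+d)^{-1}$, where $a,b,c,d$ are the blocks of $\gamma$. We use the following facts:
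\begin{itemize}
\item $\SU(2,2)$ is the spin group of $L_\bQ$, and $\cH$ is a component of the period domain. The preimage of the group of isometries in $\SO(L_\bR)^\circ$ preserving $L'$ and acting trivially on $L'^\vee/L'$ is $\SU(2,2;\cO)$ \cite{KRW}.
\item The Lie algebra $\mathfrak{so}(\Lambda_\bQ)$ acts on $\rH^*(X,\bQ)$, compatibly with monodromy. The Weil operator belongs to $\mathfrak{so}(\Lambda_\bR)$, and $\rH^3(X,\bQ)$ is the eight-dimensional spin representation \cite{LL,Verb,OGtori}.
\end{itemize}
In particular, $\rH^3(X,\bQ)\simeq K^4$ as a representation of $\SU(2,2)$. We choose the marking so that the periods lie in $\cH$. Write
$$\rH^3(X,\bC)=W\oplus\overline W$$
for the eigenspaces of $K$. These are the two half-spin representations, so monodromy operators of determinant $-1$ on $L$ exchange them.

Let $\Pi'\subset\pi_1(\cM)$ be the kernel of the action on $T$, and $\Pi''\subset\Pi'$ the subgroup acting on $\Lambda$ with determinant one. Put
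$$\Gamma=\{\gamma\in\SU(2,2;\cO):\gamma\equiv1\bmod\sqrt{-3}\}.$$

\begin{prop}\label{prop:level}
The group $\Pi''$ acts on $\rH^3(X,\bQ)$ through $\Gamma$.
\end{prop}
\begin{proof}
An element $g\in\Pi''$ is represented by a diffeomorphism commuting with $T$. It acts on $\Lambda^\vee/\Lambda=\bZ/2N\bZ$ by a unit $u$ with $u^2\equiv1\bmod 4N$, and $g\delta\equiv u\delta\bmod 2N\Lambda$. Proposition~\ref{prop:equivariant}(1) gives $u\equiv\det g=1\bmod N$. The value $u=1+N$ would force $N\equiv2\bmod4$, so $u=1$. Consequently $g-1$ is nilpotent on $\Lambda/3\Lambda$. Since $g$ also fixes $h$, it is trivial on $L^\vee/L$. Hence it preserves $L'$ and is trivial on $L'^\vee/L'$.

As $g$ preserves $\cH$ and has determinant one, it lies in $\SO(L_\bR)^\circ$. It thus lifts to $\SU(2,2;\cO)$. By Schur's lemma for $\mathfrak{so}(\Lambda)$, the action $\gamma$ of $g$ on $\rH^3(X,\bQ)$ is a rational multiple of this lift. The multiple is $\pm1$ because $\gamma$ preserves a lattice. So $\gamma\in\SU(2,2;\cO)$.

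Let $\Gamma_0\subset\SU(2,2;\cO)$ be the normal subgroup acting trivially on $L'/3L'^\vee$. This quotient is generated by $\sU^{\oplus2}\oplus\bZ(e-e')$, and $L\cap\Lambda_N$ maps to zero in it. Therefore $\gamma\in\Gamma_0$. Elements of $\Gamma_0$ are unipotent on $L'/3L'$. Since $L_\bC=\bigwedge^2W$, their reductions modulo $\sqrt{-3}$ are unipotent up to sign. The image of $\Gamma_0$ under the surjection $\SU(2,2;\cO)\ra\Sp_4(\bF_3)$ is thus a proper normal subgroup, hence lies in $\{\pm1\}$. Finally, $\gamma\equiv-1$ is ruled out by Proposition~\ref{prop:equivariant}(2).
\end{proof}

The variation $R^3f_*\bQ(1)$ is homogeneous. As observed by O'Grady \cite{OGtori} and Markman \cite{Mark}, it is the first cohomology of a family of abelian fourfolds of Weil type. Over $\cH$ we may take
$$J_\tau=(\bC^2\oplus\bC^2)/\{(\tau x+y,\ \tau^t\bar x+\bar y):x,y\in\cO^2\}.$$
The coordinates of $x$ and $y$ give column vectors $\alpha$ and $\beta$ whose entries form a flat basis of $W$. The bundle $F^1W$ is spanned by the entries of $\epsilon=\tau\alpha+\beta$. With $\mu=\tau c^*+d^*$ and $\nu=c\tau+d$ we have
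\begin{equation}\label{eqn:transform}
\nabla\epsilon=d\tau\,\alpha,\qquad \gamma^*\epsilon=\mu^{-1}\epsilon,\qquad \gamma^*d\tau=\mu^{-1}\,d\tau\,\nu^{-1}.
\end{equation}
Let $V\subset(R^3f_*\bQ(1))^{\otimes7}$ be the rational summand, of weight seven, with
$$V_\bC=\Sym^7W\oplus\Sym^7\overline W.$$
It is defined on $\cM$. It is also defined on the smooth quasi-projective fourfold $S=\Gamma(3)\backslash\cH$, where $\Gamma(3)\subset\Gamma$ is the principal congruence subgroup of level three.

Choose a connected variety $B$ over $\oQ$ which is a finite \'etale Galois cover of a dense open substack of $\cM$, and whose fundamental group maps into $\Pi''$ and acts through $\Gamma(3)$. Let $G$ be the Galois group; it acts on $\cX_B\ra B$. Let $G''\subset G'\subset G$ be the subgroups corresponding to $\Pi''\subset\Pi'$. The period map $B\ra S$ is algebraic by Borel's theorem and \'etale by local Torelli. Proposition~\ref{prop:level} makes it, together with $V$, equivariant for a homomorphism $G''\ra\Gamma/\Gamma(3)$.

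\section{A vanishing result on divisors}

The argument in this section uses the Koszul complexes introduced for infinitesimal invariants by Green and Voisin (see \cite{Green}), in the manner of Nori \cite{Nori}. We first exclude the tangent spaces for which these complexes fail to be exact. Call a hyperplane in $T_\tau\cH=M_2(\bC)$ {\em degenerate} if its defining linear form is a matrix of rank one.

\begin{lemm}\label{lemm:null}
The tangent space at a general point of an irreducible algebraic divisor $D\subset S$ is nondegenerate.
\end{lemm}
\begin{proof}
Suppose not. Write the preimage of $D$ locally as a graph, with equation $F=\tau_{ij}-\varphi$, where $\varphi$ depends on the other three coordinates. Take gradients for the constant quadratic form $\det$ on $M_2(\bC)$. The field $\operatorname{grad}F$ is isotropic along the graph, hence everywhere, as it is independent of $\tau_{ij}$. Differentiating this identity shows that $\operatorname{grad}F$ is constant along its own integral curves. These curves are therefore straight lines, along which $F$ is constant. So an open subset of $D$ is swept out by images of lines in $\cH$.

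By the Ax--Lindemann theorem \cite{KUY}, the Zariski closure of the image of an irreducible algebraic subset of $\cH$ is weakly special. The adjoint group of $\SU(2,2)$ is simple, so a proper weakly special subvariety of positive dimension lies in a proper special subvariety \cite{Moonen}. There are countably many of these. It follows that $D$ is special, and in particular totally geodesic.

After moving a point to $\tau=i\cdot\mathrm{Id}$, the tangent space of a totally geodesic complex submanifold is closed under $(r,s,t)\mapsto rs^*t+ts^*r$. Up to the action of $\mathrm U(2)\times\mathrm U(2)$, a degenerate hyperplane is spanned by the elementary matrices $E_{11},E_{12},E_{21}$. The triple $(E_{21},E_{11},E_{12})$ gives $E_{22}$, a contradiction.
\end{proof}

\begin{prop}\label{prop:vanishing}
Let $D$ be a smooth threefold with an algebraic immersion $D\ra S$ whose tangent spaces are nondegenerate. Then
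$$\rH^0(D,V)=\rH^1(D,V)=0.$$
\end{prop}
\begin{proof}
The mixed Hodge structure on $\rH^i(D,V)$ has weights at least $7+i$ \cite{Saito}. If it is nonzero, then so is its subspace $F^4$. This subspace lies in the image of the hypercohomology of $F^4(\Omega_D^\bullet\otimes V)$, taken on $D$ itself. It therefore suffices to prove that $\mathrm{gr}_F^p(\Omega_D^\bullet\otimes V)$ is exact in degrees $0$ and $1$ for $p\ge4$. We check this at each point for $\Sym^7W$; for $\overline W$ one transposes $\tau$.

The tangent space of $D$ is a nondegenerate hyperplane in $\Hom(F^1W,W/F^1W)$. Choose bases $x_1,x_2$ of $F^1W$ and $y_1,y_2$ of $W/F^1W$ in which it consists of the symmetric matrices. Our complex is then a graded piece of the Koszul complex of the commuting derivations
$$D_1=y_1\partial_1,\qquad D_2=y_2\partial_2,\qquad D_3=y_2\partial_1+y_1\partial_2$$
of $\bC[x_1,x_2,y_1,y_2]$, where $\partial_i=\partial/\partial x_i$. Its term of degree $i$ has degree $p-i$ in $x$. Exactness in degree $0$ is clear.

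Let $(f_1,f_2,f_3)$ satisfy $D_if_j=D_jf_i$. The relation
$$y_2^2D_1+y_1^2D_2-y_1y_2D_3=0$$
shows that $y_2^2f_1+y_1^2f_2-y_1y_2f_3$ is killed by every $D_j$. It has positive degree in $x$, so it vanishes. Hence there are polynomials $g_1,g_2$ with
$$f_1=y_1g_1,\qquad f_2=y_2g_2,\qquad f_3=y_2g_1+y_1g_2.$$
Now $D_1f_2=D_2f_1$ reads $\partial_1g_2=\partial_2g_1$. Thus $g_i=\partial_ig$ for a polynomial $g$, and $f_i=D_ig$.
\end{proof}

\begin{coro}\label{coro:stable}
For every nonempty Zariski open $B^\circ\subset B$, the map $\rH^2(B,V)\ra\rH^2(B^\circ,V)$ is bijective. The map $\rH^2(S,V)\ra\rH^2(B,V)$ is injective.
\end{coro}
\begin{proof}
Removing a closed subset of codimension at least two does not change $\rH^2$. By Lemma~\ref{lemm:null}, we may thus assume that $D=B\setminus B^\circ$ is a disjoint union of threefolds as in Proposition~\ref{prop:vanishing}. The first assertion follows from the Gysin sequence
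$$\rH^0(D,V)\ra\rH^2(B,V)\ra\rH^2(B^\circ,V)\ra\rH^1(D,V).$$
The same argument applies to $S$. For the second assertion, shrink $S$ until the period map is a finite covering and use the trace.
\end{proof}

\section{A theta series}

Let $P_j$ denote the rational Hodge structure of rank two and type $\{(j,0),(0,j)\}$ admitting an action of $K$. It is unique up to isomorphism, and simple for $j>0$. Write $\be(t)=\exp(2\pi it)$. For $j=3,6,9$ put
$$f_j(\tau)=\frac13\sum_{x\in\cO,\ x\equiv1\ (\sqrt{-3})}x^j\,\be(|x|^2\tau).$$
By Hecke, this is a cusp form of weight $j+1$ on $\Gamma_0(9)\cap\Gamma_1(3)$. It is a normalized eigenform of all Hecke operators, with rational coefficients. The form $f_9$ is a newform on $\Gamma_0(9)$.

\begin{lemm}\label{lemm:CM}
The class of $f_j$ and its conjugate span a rational Hodge substructure of parabolic cohomology isomorphic to $P_j$.
\end{lemm}
\begin{proof}
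A cusp form is determined up to scale by all its Hecke eigenvalues. By the Eichler--Shimura isomorphism, the two classes span a full eigenspace for rational eigenvalues, and this is a rational substructure. All exponents in $f_j$ are $1$ modulo $3$. So $\tau\mapsto\tau+\frac13$ induces a Hodge endomorphism multiplying $f_j$ by a primitive cube root of unity.
\end{proof}

The following is an instance, with coefficients, of the classical construction of holomorphic forms from theta series (see \cite{And}). Let $v_0=(1,1)/\sqrt{-3}$. For a row vector $v$, let $(v\,d\tau)_1$ and $(v\,d\tau)_2$ be the entries of $v\,d\tau$. Define a holomorphic two-form on $\cH$, with values in $\Sym^7W$, by
$$\omega=\sum_{v\in v_0+\cO^2}\be(v\tau v^*)\,(v\,d\tau)_1\wedge(v\,d\tau)_2\otimes(v\epsilon)^7.$$

\begin{lemm}\label{lemm:theta}
The form $\omega$ is closed and $\Gamma$-invariant.
\end{lemm}
\begin{proof}
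Both $d(v\tau v^*)$ and $\nabla(v\epsilon)$ are linear combinations of the entries of $v\,d\tau$. Hence each term is closed.

We recall the theta transformation law. Let $r$ be the Weil representation of the finite-adelic group $\SU(2,2)$ attached to the Hermitian line $(K,|x|^2)$ (see \cite{HKS}). It acts on Schwartz functions $\phi$ on $(K\otimes\widehat\bZ)^2$. For a holomorphic polynomial $Q$ on $\bC^2$ and $\gamma\in\SU(2,2)(\bQ)$, Poisson summation gives
$$\sum_{v\in K^2}\phi(v)Q(v\mu^{-1})\be(v(\gamma\tau)v^*)
=\det\nu\sum_{v\in K^2}(r(\gamma)^{-1}\phi)(v)Q(v)\be(v\tau v^*).$$
By (\ref{eqn:transform}), pulling back by $\gamma$ replaces $v$ by $v\mu^{-1}$ in the polynomial part of $\omega$ and introduces a factor $(\det\nu)^{-1}$. So we must show that $\Gamma$ fixes the characteristic function $\phi=\prod\phi_p$ of $v_0+(\cO\otimes\widehat\bZ)^2$.

For $p\ne3$ the function $\phi_p$ is the standard spherical vector, fixed by $\SU(2,2)(\bZ_p)$. At $p=3$, put $\mathfrak d=\sqrt{-3}\,\cO_3$ and consider the space of functions on $(\mathfrak d^{-1}/\cO_3)^2$, extended by zero. It contains $\phi_3$ and is stable under the Fourier transform, since $\mathfrak d$ is the different. An element of $\SU(2,2)(\bZ_3)$ congruent to $1$ modulo $\mathfrak d$ factors as
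$$\begin{pmatrix}1&0\\c&1\end{pmatrix}
\begin{pmatrix}a&0\\0&a^{*-1}\end{pmatrix}
\begin{pmatrix}1&b\\0&1\end{pmatrix}.$$
Here $b$ and $c$ are Hermitian with entries in $\mathfrak d$, while $a\equiv1\bmod\mathfrak d$ and $\det a\in1+3\bZ_3$. The last factor acts trivially on our space because $vbv^*\in\bZ_3$ for $v\in(\mathfrak d^{-1})^2$. By Fourier transform, so does the first. The middle factor acts by $\phi(v)\mapsto\phi(va)$, as $\det a$ is a norm, and this is again trivial.
\end{proof}

\begin{prop}\label{prop:CM}
There is an injection of mixed Hodge structures
$$\iota:P_9\hookrightarrow\rH^2(B,V)^{G'}.$$
\end{prop}
\begin{proof}
The form $\omega$ defines a class in the complexification of $H=\rH^2(S,V)^\Gamma$. Let $Y$ be the open modular curve of full level three and $R$ the first cohomology of its universal elliptic curve. Diagonal matrices in $\cH$ give a morphism $Y\times Y\ra S$. The pullback of $V$ is
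$$\bigoplus_{a=0}^7(\Sym^aR\boxtimes\Sym^{7-a}R)\otimes_\bQ K,$$
where $K$ has the trivial Hodge structure. On the diagonal we have $(v\,d\tau)_i=v_i\,d\tau_i$. So the component of $\omega$ with $a=2$ is a nonzero multiple of
$$f_3(\tau_1/3)\,\epsilon_1^2\,d\tau_1\wedge f_6(\tau_2/3)\,\epsilon_2^5\,d\tau_2.$$
For a suitable linear form $K\ra\bQ$, we obtain a morphism of mixed Hodge structures
$$\rho:H\ra\rH^1(Y,\Sym^2R)\otimes\rH^1(Y,\Sym^5R)$$
whose complexified image contains this class. The substitution $\tau\mapsto\tau/3$ identifies $Y$ with the modular curve of $\Gamma_0(9)\cap\Gamma_1(3)$. By Lemma~\ref{lemm:CM}, the class spans the $(9,0)$-part of
$$P_3\otimes P_6=P_9\oplus P_3(-3).$$
Hence $\rho(H)\supset P_9$. The weights of $H$ are at least nine, and by strictness the image of its weight-nine part already contains $P_9$. That part is polarizable, hence semisimple, so $P_9$ embeds in $H$.

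Corollary~\ref{coro:stable} now gives a copy $P\subset\rH^2(B,V)^{G''}$ of $P_9$. If $G'=G''$ we are done. Otherwise choose $g\in G'\setminus G''$. The field $K$ acts on $V$ over $B$ through the first tensor factor. This action commutes with $G''$ and is conjugated by $g$. The maps
$$1+g\quad\text{and}\quad(1+g)\sqrt{-3}=\sqrt{-3}\,(1-g)$$
send $P$ to the $G'$-invariants and cannot both vanish on it. As $P$ is simple, one of them is injective.
\end{proof}

Corollary~\ref{coro:stable} and Proposition~\ref{prop:CM} prove Theorem~\ref{theo:hodge}.

\section{Heegner cycles}\label{sect:heegner}

For a finite-dimensional $p$-adic representation $E$ of the absolute Galois group of a number field, set
$$\mathsf H(E)=\varinjlim_{F}\rH^1(F,E),$$
the limit of continuous Galois cohomology over finite extensions. The transition maps are injective. The long exact sequence shows that
\begin{equation}\label{eqn:kernel}
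\dim\ker\big(\mathsf H(E')\ra\mathsf H(E)\big)\le\dim E\qquad\text{for }E'\subset E.
\end{equation}
A homologically trivial cycle of codimension $c$ on a smooth variety $Z$ over $\oQ$ has an Abel--Jacobi class in $\mathsf H(\rH^{2c-1}(Z,\bQ_p(c)))$. This class depends only on the rational equivalence class. It is compatible with restriction to open subsets and with correspondences from projective varieties \cite[\S9]{Jannsen}.

We need the following nonvanishing theorem for the generalized Heegner cycles of Bertolini, Darmon, and Prasanna \cite{BDP}.

\begin{theo}[Castella--Hsieh {\cite[Thms.~3.9, 4.9, and the proof of Thm.~6.3]{CH}}]\label{theo:CH}
Let $\mathbf f$ be a newform of weight $2r$ on $\Gamma_0(M)$. Let $K'$ be an imaginary quadratic field of odd discriminant less than $-3$, in which all prime factors of $M$ split. Let $p\nmid2(2r-1)!\,M\varphi(M)$ be a prime which splits in $K'$ and is ordinary for $\mathbf f$. Then the generalized Heegner class $z_{\mathbf f,\chi}$ is nonzero for infinitely many ring class characters $\chi$ of $K'$ of $p$-power conductor.
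\end{theo}

The cycles are homologically trivial and lie on the product of a Kuga--Sato variety with $E^{2r-2}$, where $E$ is an elliptic curve with complex multiplication by $K'$. For $\chi$ of finite order, $z_{\mathbf f,\chi}$ is obtained from their Abel--Jacobi classes by projecting to the $\mathbf f$-part, to the Tate summand of $\Sym^{2r-2}\rH^1(E)$, and to the $\chi$-eigenspace.

\begin{coro}\label{coro:heegner}
Let $p=31$. There exist a smooth projective variety $Z$ over $\oQ$ and a quotient $P\simeq P_9(5)$ of $\rH^{17}(Z,\bQ(9))$, defined by an algebraic projector, with the following property: the Abel--Jacobi classes of homologically trivial elements of $\CH^9(Z)$ span an infinite-dimensional subspace of $\mathsf H(P\otimes\bQ_p)$.
\end{coro}
\begin{proof}
Take $\mathbf f=f_9$ and $K'=\bQ(\sqrt{-11})$. The primes $3$ and $31$ split in $K'$, and $31$ is ordinary for $f_9$ because it splits in $K$. Lemma~\ref{lemm:CM} identifies the Hodge structure. Nonzero classes in distinct eigenspaces of the Galois group of $K'$ are linearly independent.
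\end{proof}

\section{Construction of the cycles}

In this section we assume the Hodge conjecture. Fix a point $b\in B(\bC)$ lying on no proper subvariety defined over $\oQ$, and let $X$ be the fiber over it.

\begin{prop}\label{prop:seven}
The homologically trivial $G'$-invariant classes in $\CH^{12}(\cX_B^7)$ restrict to an infinite-dimensional subspace of $\CH^{12}(X^7)$.
\end{prop}
\begin{proof}
Let $\pi:\cX_B^7\ra B$ be the projection. The Leray spectral sequence of $\pi$ degenerates \cite{Del} and is compatible with mixed Hodge structures \cite{Saito,Arapura}. Since $V$ is a summand of $R^{21}\pi_*\bQ(7)$, the second step of the Leray filtration admits a $G$-equivariant surjection
\begin{equation}\label{eqn:edge}
L^2\rH^{23}(\cX_B^7,\bQ(12))\ra\rH^2(B,V)(5).
\end{equation}
Let $\overline{\cX}$ be a smooth projective compactification of $\cX_B^7$. Its cohomology surjects onto the lowest-weight part of the cohomology of $\cX_B^7$. By strictness and semisimplicity, the map $\iota$ of Proposition~\ref{prop:CM} lifts first to the source of (\ref{eqn:edge}) and then to $\overline\cX$. We get a morphism of Hodge structures
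\begin{equation}\label{eqn:class}
\rH^{17}(Z,\bQ(9))\ra P\ra\rH^{23}(\overline\cX,\bQ(12)).
\end{equation}
By the Hodge conjecture it is induced by an algebraic correspondence, which we may take over $\oQ$. Let $\Phi$ be the average over $G'$ of its restriction to $Z\times\cX_B^7$. Then $\Phi_*$ still factors through $P$, has image in $L^2$, and induces $\iota$ under (\ref{eqn:edge}).

The decomposition $R\pi_*\bQ_p\simeq\bigoplus R^i\pi_*\bQ_p[-i]$ of \cite{Del} holds over a number field of definition. After a finite extension, so does the projection to $V\otimes\bQ_p$. Indeed, the geometric monodromy is Zariski dense in $\SU(2,2)$, so $W$ and $\overline W$ are nonisomorphic irreducible local systems, which the Galois group can only permute. Thus for each nonempty open $B^\circ\subset B$ over $\oQ$ we have a map
$$\rH^{23}(\cX^7_{B^\circ},\bQ_p(12))\ra\rH^2(B^\circ,V\otimes\bQ_p)(5)=\rH^2(B,V\otimes\bQ_p)(5),$$
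where the equality is Corollary~\ref{coro:stable}. These maps extend (\ref{eqn:edge}), commute with restriction, and are equivariant for an open subgroup of the Galois group.

Let $z\in\CH^9(Z)$ be homologically trivial, with Abel--Jacobi class $a(z)\in\mathsf H(P\otimes\bQ_p)$. Then $\Phi_*z$ is homologically trivial and $G'$-invariant. Suppose it vanishes on $X^7$. Extension of the ground field is injective on rational Chow groups, so it vanishes on the generic fiber of $\pi$, and hence over some $B^\circ$. Applying the displayed map to its Abel--Jacobi class, we find that $a(z)$ lies in the kernel of
$$\iota_*:\mathsf H(P\otimes\bQ_p)\ra\mathsf H\big(\rH^2(B,V\otimes\bQ_p)(5)\big).$$
This kernel is independent of $B^\circ$, and by (\ref{eqn:kernel}) it has finite dimension $d$.

For any $s$, Corollary~\ref{coro:heegner} provides cycles $z_1,\ldots,z_s$ whose classes $a(z_i)$ are independent over $\bQ_p$. The restrictions of the $\Phi_*z_i$ to $X^7$ then span a space of dimension at least $s-d$.
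\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The group $T$ is constant over $B$. Choose a basis $t_1,\ldots,t_4$ and let $\Delta\in\CH^{8n}(\cX_B^8)$ be the product of their graphs. It is $G'$-invariant, and $G/G'$ permutes the ordered bases of $T$ freely. By Lemma~\ref{lemm:independent} and the K\"unneth formula, the cycles $g\Delta$, for $g\in G/G'$, have independent cohomology classes on $X^8$. The Hodge conjecture implies that homological and numerical equivalence agree. So there is a cycle $\Delta'$ on $X^8$ having intersection number $1$ with $\Delta$ and $0$ with its other translates.

Given a homologically trivial $G'$-invariant class $\zeta\in\CH^{12}(\cX_B^7)$, put
$$\xi=\sum_{g\in G/G'}g\zeta\times_B g\Delta\ \in\ \CH^{8n+12}(\cX_B^{15}).$$
This class is $G$-invariant. It descends to $\cX^{15}$ over a dense open substack of $\cM$, and extends over $\cM$ by taking closures. Its restriction to $X^{15}$ is therefore generically defined, and it is homologically trivial.

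Intersecting this restriction with $X^7\times\Delta'$ and projecting to $X^7$ recovers $\zeta|_{X^7}$. Proposition~\ref{prop:seven} now gives the theorem for $k=15$. For larger $k$, pull back by a projection $X^k\ra X^{15}$, which is injective on Chow groups.
\end{proof}

\section{Further remarks}

The Hodge conjecture was used twice: to represent the class (\ref{eqn:class}), and to find $\Delta'$. The first is the substantial point.

\begin{prob}
Construct an algebraic correspondence inducing (\ref{eqn:class}).
\end{prob}

The eight auxiliary factors cannot simply be dropped from our construction. The involution $-1$ of $K_n(A)$ acts by $-1$ on $\rH^3$, hence on $V$, so $\rH^2(B,V)$ has no $G$-invariants. We have made no attempt to minimize the number of factors.

\begin{prob}
Determine the largest $k$ for which $\cX^k\ra\cM$ has the Franchetta property, when $\cM$ parametrizes generalized Kummer fourfolds of square two and divisibility one.
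\end{prob}

\end{document}
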